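# A sharp spectral threshold for global existence for the modified Camassa–Holm equation with nonzero background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Fan and Liu stated that every positive, sufficiently smooth and localized perturbation of $m=1$ generates a global solution of the modified Camassa–Holm equation. We show that this is false and find the spectral condition that replaces it. The solution is global if the half-width of the central gap of the Lax operator exceeds an explicit integral of the reflection coefficient. This requires no smoothness and no decay. For decaying perturbations the condition is sharp in every isospectral class. Apart from two borderline cases, we determine whether all, some or none of the data in a class give global solutions.

## 1. Introduction

We study
$$m_t+\big((u^2-u_x^2)m\big)_x=0,\qquad u=\tfrac12e^{-|\cdot|}*m,\qquad m(0)=m_0. \tag{1}$$
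A *solution* is a weak-\* continuous curve in $L^\infty(\mathbb R)$ that satisfies (1) in distributions. For an integer $\ell\ge0$ and $s\ge0$, let $H^{\ell,s}=\{f:\langle x\rangle^s\partial^jf\in L^2,\ 0\le j\le\ell\}$. Infima and suprema of $L^\infty$ functions are essential ones.

### Previous results

On the zero background, Gui, Liu, Olver and Qu [GLOQ] proved local well-posedness and wave breaking, and Gao and Liu [GL] developed a Lagrangian theory.

On the background $m=1$, solitons were constructed in [IL, Mat] and a Riemann–Hilbert formalism in [BKS]. Matsuno [Mat] showed that a soliton with amplitude parameter $\nu$ is smooth exactly when $\nu<\sqrt3/2$, and proposed the same condition for $N$-solitons. Deng, Lafortune and Liu proved stability of one- and two-solitons [DLL1, DLL2]. Results such as [LTT] concern a different equation, with an added term $\gamma u_x$ and zero background.

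The only general global existence statement for this problem known to me is Theorem 1.1 of Yang, Fan and Liu [YFL], which is quoted in [DLL1]. It asserts global existence whenever $m_0>0$ and $m_0-1\in H^{2,1}\cap H^{1,2}$.

**That statement is false.** Section 2 gives an elementary counterexample with $m_0-1\in C_c^\infty$. In [YFL, §4], the relation $x=y+2\log\alpha_1$ is used in the form $\partial_x=(1+2\partial_y\alpha_1/\alpha_1)\partial_y$. This factor belongs in the denominator, and it can vanish.

### New results

Let $m_0\in L^\infty$ with $\inf m_0>0$. Put $y=\frac12\int_0^xm_0$ and $r_0(y)=1/m_0(x)$. In this variable the spatial Lax equation is $D\Phi=\lambda\Phi$, or equivalently $\Phi_y=U\Phi$, where $r=r_0$ and
$$D=\begin{pmatrix}0&A^*\\A&0\end{pmatrix},\qquad A=\partial_y+r,\qquad U=\begin{pmatrix}-r&\lambda\\-\lambda&r\end{pmatrix}.$$
For $\operatorname{Im}\lambda>0$, let $\Phi^\pm$ be the solutions that are square integrable at $\pm\infty$. Set $w_+=\Phi_2^+/\Phi_1^+$ and $w_-=\Phi_1^-/\Phi_2^-$. Define
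$$\Lambda=\operatorname{dist}(0,\operatorname{spec}D),\qquad \rho(\lambda)=\left|\frac{1-w_+\overline{w_-}}{1-w_+w_-}\right|(\lambda+i0),\qquad I=\frac2\pi\int_\Lambda^\infty\arcsin\rho\,d\lambda. \tag{2}$$
Here $\rho\in[0,1]$ is the modulus of the generalized reflection coefficient of [R2]. It equals $1$ in spectral gaps.

**Theorem 1.** *Let $m_0\in L^\infty(\mathbb R)$ with $\inf m_0>0$.*

*(a) Problem (1) has a unique maximal solution, defined on an interval $(t_-,t_+)\ni0$. At a finite endpoint, $\|m(t)\|_\infty\to\infty$. If $m_0-1\in H^{\ell,s}$, then $m-1\in C((t_-,t_+);H^{\ell,s})$.*

*(b) If $I<\Lambda$, the solution exists for all $t\in\mathbb R$, and*
$$\frac1{\Lambda+I}\le m(t,x)\le\frac1{\Lambda-I}.$$

Now suppose $m_0-1\in H^{1,2}$. The positive spectrum of $D$ consists of $[1,\infty)$ and finitely many eigenvalues $\lambda_1<\dots<\lambda_N<1$. Thus $\Lambda=\lambda_1$, or $\Lambda=1$ if $N=0$. On $(1,\infty)$, $\rho$ is the modulus of the usual reflection coefficient. With
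$$J=\frac2\pi\int_1^\infty\arcsin\rho\,d\lambda<\infty,$$
we have
$$\Lambda-I=2\Lambda-1-J,\qquad \Lambda+I=1+J. \tag{3}$$

Let $\mathcal H\subset H^{1,2}$ be any intersection of spaces $H^{\ell,s}$, for example the space of [YFL] or the Schwartz class. Let $\operatorname{Iso}(m_0)$ be the set of positive data in $1+\mathcal H$ with the same eigenvalues and the same $\rho$ as $m_0$.

**Theorem 2.** *Let $m_0>0$ and $m_0-1\in\mathcal H$.*

*(i) If $J<2\Lambda-1$, every datum in $\operatorname{Iso}(m_0)$ gives a global solution, with*
$$\frac1{1+J}\le m\le\frac1{2\Lambda-1-J}.$$
*Both constants are optimal on $\operatorname{Iso}(m_0)$.*

*(ii) If $0<2\Lambda-1<J$, then $\operatorname{Iso}(m_0)$ contains a datum with $t_+<\infty$. It also contains a datum whose solution is global and bounded.*

*(iii) If $2\Lambda-1<0$, every datum in $\operatorname{Iso}(m_0)$ blows up in finite time, in both time directions.*

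*(iv) Whenever $t_+=\infty$, we have $1/\|m(t)\|_\infty\to2\Lambda-1$ and $\inf m(t)\to1$ as $t\to\infty$.*

*Moreover, the solutions with data in $\operatorname{Iso}(m_0)$ are all global with a common bound if and only if $J<2\Lambda-1$.*

In the borderline cases $J=2\Lambda-1$ and $\Lambda=\frac12$, the theorem shows that there is no common bound. It does not decide whether blow-up occurs in finite time.

**Corollary 3.**

*(a) If $m_0>0$, $m_0-1\in H^{1,2}$, and $u_0^2-u_{0,x}^2>16$ at one point, the solution blows up in both time directions. Blow-up also occurs for some Schwartz perturbations with no eigenvalues and with $\|m_0-1\|_\infty$ arbitrarily small.*

*(b) Let $m_0>0$ and $m_0-1\in H^1$. For any finite set of eigenvalues $\lambda_j\in(0,1)$, the number*
$$\delta=\int\Big(\frac{2m_{0,x}^2}{m_0^5}+\frac{(m_0^2-1)^2}{2m_0^3}\Big)dx-\frac{16}3\sum_j(1-\lambda_j^2)^{3/2}$$
*is nonnegative. If $\frac12\sqrt\delta<2\Lambda-1$, the solution is global. This covers an $H^1$-neighbourhood of every $N$-soliton with $\lambda_1>\frac12$.*

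*(c) For $N\ge2$, an $N$-soliton is smooth for all time if and only if $\lambda_1\ge\frac12$. If $\lambda_1>\frac12$, which is Matsuno's condition, then $1\le m\le1/(2\lambda_1-1)$. If $\lambda_1=\frac12$, then $\|m(t)\|_\infty\to\infty$ as $t\to\pm\infty$.*

*(d) A periodic $m_0\in L^\infty$ with $\inf m_0>0$ gives a global solution if the spectral gaps in $(\Lambda,\infty)$ have total length less than $\Lambda$.*

### Method and credit

The change of variables is the reciprocal transformation of [IL, Mat]. Our trace formulas are in the spirit of Gesztesy and Simon [GS]. Sharp upper bounds for reflectionless Dirac potentials appear in [RZ, R3]. Global existence needs a positive *lower* bound for the potential. We obtain one by averaging the two half-line Weyl functions (Section 3). Lemma 11 is an analogue of the reflectionless-limit theorems of Remling and Kotani [R1, Ko], and is proved here directly.

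## 2. The Lagrangian flow

Let $\mathcal A$ be the set of real $r\in L^\infty$, not necessarily positive, such that for some $c,C>0$
$$\int_y^zr\ge c(z-y)-C\qquad(y\le z). \tag{4}$$
This set is open in $L^\infty$. For $r\in\mathcal A$ define
$$a(y)=2\int_y^\infty e^{-2\int_y^zr}\,dz,\qquad b(y)=2\int_{-\infty}^ye^{-2\int_z^yr}\,dz.$$
Then $a,b\ge1/\|r\|_\infty$, and
$$a_y=2(ra-1),\qquad b_y=2(1-rb),\qquad (ab)_y=2(a-b). \tag{5}$$
By (4), the maps $r\mapsto a$ and $r\mapsto b$ are locally Lipschitz from $\mathcal A$ to $L^\infty$. Hence the ODE
$$r_t=a-b \tag{6}$$
is locally well posed in $\mathcal A$.

For $r\in\mathcal A$, the operator $A$ has the bounded inverse $A^{-1}g(z)=\int_{-\infty}^ze^{-\int_y^zr}g(y)\,dy$. So $\Lambda=\|A^{-1}\|^{-1}>0$. The operator $1_{(y,\infty)}A^{-1}1_{(-\infty,y)}$ has rank one and norm $\frac12\sqrt{a(y)b(y)}$. Therefore
$$ab\le4/\Lambda^2. \tag{7}$$

We use the following standard facts of Weyl theory [W, CG].

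- For fixed $y$, the functions $w_\pm$ are Herglotz, that is, analytic maps $\mathbb C^+\to\mathbb C^+$.
- They continue meromorphically across $\mathbb R\setminus\operatorname{spec}_{\rm ess}D$. There they are real, strictly increasing between poles, and still given by the square integrable solutions.
- Herglotz functions have finite nonzero boundary values almost everywhere.

The last fact, applied to $w_\pm$ and $w_+-1/w_-$, shows that $\rho$ is defined almost everywhere. The form of $U$ gives $w_\pm(-\bar\lambda)=-\overline{w_\pm(\lambda)}$. Also
$$\rho=|\det(\Phi^+,\overline{\Phi^-})|\,/\,|\det(\Phi^+,\Phi^-)|. \tag{8}$$
This ratio is unchanged when a real invertible matrix acts on both $\Phi^\pm$. In particular, $\rho$ does not depend on $y$.

**Proposition 4.** *For every $r_0\in\mathcal A$, the solution of (6) exists in $\mathcal A$ for all $t\in\mathbb R$. It conserves $\operatorname{spec}D$ and $\rho$. If $r_0-1\in H^{\ell,s}$, then $r-1\in C(\mathbb R;H^{\ell,s})$.*

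*Proof.* For $\lambda\ne0$ define $G(t,y,\lambda)$ by
$$G_t=VG,\qquad G|_{t=0}=\mathbf 1,\qquad V=\begin{pmatrix}\lambda^{-2}&-b/\lambda\\a/\lambda&-\lambda^{-2}\end{pmatrix}. \tag{9}$$
Then $\det G=1$, and $G$ is bounded and Lipschitz in $y$. Equations (5) and (6) give $U_t-V_y+[U,V]=0$. Hence $E=G_y-U(t)G+GU(0)$ satisfies $E_t=VE$ and $E(0)=0$, so $E=0$. That is,
$$(\partial_y-U(t))G=G(\partial_y-U(0)).$$
Since $D-\lambda$ is a constant invertible matrix times $\partial_y-U$, the spectrum is conserved. The matrix $G$ maps Weyl solutions to Weyl solutions and is real for real $\lambda$. So $\rho$ is conserved, by (8).

From (7) and $a,b\ge1/\|r\|_\infty$ we get $|r_t|\le4\Lambda^{-2}\|r\|_\infty$. From (5) and (7) we get $|\partial_t\int_y^zr|\le2\Lambda^{-2}$. On a bounded time interval, $r$ is therefore Lipschitz in $t$ and satisfies (4) with fixed constants. It has limits in $\mathcal A$ at the endpoints, so it extends to all times.

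Put $\eta=r-1$. Since $2\int_y^\infty r(z)e^{-2\int_y^zr}dz=1$, we have
$$a-1=-2\int_y^\infty e^{-2\int_y^zr}\eta(z)\,dz,$$
and similarly for $b$. Thus $\eta$ solves a linear ODE whose coefficient is an integral operator with exponentially decaying kernel. This operator is norm continuous in $t$ on $L^\infty$ and on $H^{0,s}$. Hence $\eta$, $a-1$ and $b-1$ lie in $C(\mathbb R;H^{0,s}\cap L^\infty)$.

Each $H^{j,s}\cap L^\infty$ is an algebra. If the three functions are continuous in this space and $j<\ell$, then (5) gives $a-1,b-1\in C(\mathbb R;H^{j+1,s})$. Integrating (6) gives the same for $\eta$. Induction completes the proof. ∎

**Proposition 5.** *Theorem 1(a) holds. The interval $(t_-,t_+)$ is the component of $0$ in $\{t:\inf r(t)>0\}$. On it,*
$$m(t,X(t,y))=\frac1{r(t,y)},\qquad X(t,y)=2\int_0^yr_0+\int_0^t(ab)(t',y)\,dt'. \tag{10}$$

*Proof.* By (5) and (6), $X_y=2r$. So $X(t,\cdot)$ is bi-Lipschitz on the stated interval, and (10) says that $m\,dx$ is the push-forward of $2\,dy$ under $X$. We have
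$$u+u_x=\int_x^\infty e^{x-x'}m\,dx',\qquad u-u_x=\int_{-\infty}^xe^{x'-x}m\,dx'.$$
Hence $a=(u+u_x)\circ X$ and $b=(u-u_x)\circ X$. Thus $X_t=(u^2-u_x^2)\circ X$, and $m$ solves (1).

Conversely, let $m$ be any solution. The velocity $v=u^2-u_x^2$ is continuous. Locally uniformly in $t$, it is bounded and Lipschitz in $x$, because $v_x=2u_xm$. By uniqueness for the linear continuity equation, $m\,dx$ is the push-forward of $m_0\,dx$ under the flow of $v$.

Let $X(t,y)$ be the trajectory of $v$ starting at $2\int_0^yr_0$, and put $r=X_y/2$. Then $r$ is bounded above and away from $0$, locally in $t$, and $X_t=ab$ as before. Differentiating in $y$ gives the integrated form of (6). This proves uniqueness and maximality. At a finite endpoint, $1/\|m(t)\|_\infty=\inf r(t)\to0$.

Finally, $\partial_x=(2r)^{-1}\partial_y$ and $\langle X\rangle\simeq\langle y\rangle$. So $m_0-1\in H^{\ell,s}$ if and only if $r_0-1\in H^{\ell,s}$. For $j\le\ell$, Proposition 4 shows that $\partial_x^j(m-1)=g_j\circ X^{-1}$ with $g_j$ continuous in $H^{0,s}$. Composition with $X(t)^{-1}$ is locally uniformly bounded on $H^{0,s}$, and it is strongly continuous by density of $C_c$. This gives the continuity of $m-1$ in $H^{\ell,s}$. ∎

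**A counterexample to [YFL, Theorem 1.1].** Choose $r_1\ge0$ with $r_1-1\in C_c^\infty$ and $r_1(0)=0$. Arrange that $r_1(y)\ge r_1(-y)$ for $y>0$, with strict inequality somewhere. Then $a(0)<b(0)$. So the solution of (6) with datum $r_1$ is negative near $y=0$ at some small time $t_1>0$.

By continuous dependence, the same holds for the datum $r_0=(1-\varepsilon)r_1+\varepsilon$ with $\varepsilon>0$ small. The corresponding $m_0$ is positive, satisfies $m_0-1\in C_c^\infty$, and blows up before time $t_1$.

## 3. The pointwise inequality

For $\zeta\in\mathbb C^+$ set
$$P(\zeta)=\arctan\frac{1-|\zeta|^2}{2\operatorname{Im}\zeta}=\arg\frac{\zeta-1}{\zeta+1}-\frac\pi2.$$
This function is bounded and harmonic. Its boundary value is $\pi/2$ on $(-1,1)$ and $-\pi/2$ outside $[-1,1]$. Also $P(-1/\zeta)=-P(\zeta)$ and $P(ie^{-\theta})=\arctan\sinh\theta$.

For $\zeta_\pm\in\mathbb C^+$ and $\zeta=\frac12(\zeta_++\zeta_-)$, we claim that
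$$P(\zeta)\le\arcsin\left|\frac{1-\zeta_+\overline{\zeta_-}}{1-\zeta_+\zeta_-}\right|,\qquad\text{with equality only if }\zeta_+=\zeta_-. \tag{11}$$
Indeed, $|1-\zeta_+\zeta_-|^2-|1-\zeta_+\overline{\zeta_-}|^2=4\operatorname{Im}\zeta_+\operatorname{Im}\zeta_-$. So the tangent of the right side is $|1-\zeta_+\overline{\zeta_-}|/(2\sqrt{\operatorname{Im}\zeta_+\operatorname{Im}\zeta_-})$. The claim follows from $\operatorname{Im}\zeta\ge\sqrt{\operatorname{Im}\zeta_+\operatorname{Im}\zeta_-}$ and
$$1-|\zeta|^2=\operatorname{Re}(1-\zeta_+\overline{\zeta_-})-\tfrac14|\zeta_+-\zeta_-|^2.$$

For fixed $y$, define two bounded harmonic functions of $\lambda\in\mathbb C^+$:
$$h=-P\Big(-\frac1{2w_+}-\frac1{2w_-}\Big),\qquad h^\sharp=P\Big(\frac{w_++w_-}2\Big).$$
The right side of (11) is unchanged under $\zeta_\pm\mapsto-1/\zeta_\pm$. Hence the boundary values satisfy
$$h\ge-\arcsin\rho,\qquad h^\sharp\le\arcsin\rho\qquad\text{a.e. on }\mathbb R. \tag{12}$$
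This holds for any pair of Herglotz functions $w_\pm$.

**Proposition 6.** *Let $r\in\mathcal A$ with $I<\infty$. At every Lebesgue point $y$ of $r$,*
$$r(y)-(\Lambda-I)=\frac2\pi\int_\Lambda^\infty(h+\arcsin\rho)\,d\lambda,\qquad \Lambda+I-r(y)=\frac2\pi\int_0^\infty(\arcsin\rho-h^\sharp)\,d\lambda. \tag{13}$$
*In particular, $\Lambda-I\le r\le\Lambda+I$.*

*Proof.* For $\kappa>0$, symmetry gives $w_\pm(y,i\kappa)=ie^{-\theta_\pm(y)}$ with $\theta_\pm$ real. The equation $\Phi_y=U\Phi$ becomes
$$\mp\theta_\pm'+2\kappa\sinh\theta_\pm=2r. \tag{14}$$
If $\kappa|\sinh\theta_\pm|>\|r\|_\infty$ at some point, the solution of (14) becomes infinite at a finite distance on one side. Since $\theta_\pm$ is defined on all of $\mathbb R$,
$$\kappa|\sinh\theta_\pm|\le\|r\|_\infty. \tag{15}$$
Thus $(2\kappa\mp\partial_y)\theta_\pm=2r+O(\kappa^{-2})$. As $\kappa\to\infty$,
$$\kappa\theta_\pm(y)=2\kappa\int_0^\infty e^{-2\kappa\xi}r(y\pm\xi)\,d\xi+O(\kappa^{-2})\longrightarrow r(y).$$
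It follows that $\kappa h(i\kappa)$ and $\kappa h^\sharp(i\kappa)$ both tend to $r(y)$. The boundary values of $h$ and $h^\sharp$ are even, so Poisson's formula gives
$$r(y)=\lim_{\kappa\to\infty}\frac2\pi\int_0^\infty\frac{\kappa^2}{\kappa^2+\lambda^2}h(\lambda)\,d\lambda, \tag{16}$$
and the same formula with $h^\sharp$.

At $\lambda=0$ we have $\Phi^+=(e^{-\int_0^yr},0)$ and $\Phi^-=(0,e^{\int_0^yr})$. So $w_\pm(0)=0$. As $\lambda$ increases in $(0,\Lambda)$, both $w_\pm$ are positive and increasing up to the first pole of either. Their product cannot equal $1$, since $\lambda$ would then be an eigenvalue. At a first pole the product would tend to $+\infty$, so there is no pole.

Hence $w_\pm>0$ and $w_+w_-<1$ on $(0,\Lambda)$. This gives
$$\frac1{2w_+}+\frac1{2w_-}\ge\frac1{\sqrt{w_+w_-}}>1,$$
so $h=\pi/2$ on $(0,\Lambda)$. Also $\rho=1$ there. Now (13) follows from (16), (12) and monotone convergence. ∎

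**Proof of Theorem 1(b).** By Proposition 4, $\Lambda$ and $I$ are conserved. By Proposition 6, $0<\Lambda-I\le r(t)\le\Lambda+I$ for all $t$. Apply Proposition 5. ∎

## 4. Scattering data and isospectral deformations

Let $\mathcal Y=\{r\text{ real}:r-1\in H^{1,2}\}\subset\mathcal A$. For $r\in\mathcal Y$,
$$A^*A-1=-\partial_y^2+q,\qquad q=r^2-1-r'\in L^2\cap L^1(\langle y\rangle dy).$$
We use the following classical results on such Schrödinger operators [DT, Mar]. Continuity of $R$ at $k=0$ is proved in [Kl], and (S4) is from [ZF].

**(S1)** The Jost solutions $f_\pm(y,k)\sim e^{\pm iky}$ ($y\to\pm\infty$) at energy $k^2$ are analytic in $k\in\mathbb C^+$ and continuous up to $\mathbb R$. They satisfy $f_\pm(0,k)=O(1)$ and $f_\pm'(0,k)=O(\langle k\rangle)$. For real $k\neq0$,
$$Tf_-=\overline{f_+}+Rf_+,\qquad Tf_+=\overline{f_-}+Lf_-,\qquad L=-\bar RT/\bar T,\qquad |T|^2=1-|R|^2>0. \tag{17}$$
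The function $R$ is continuous, $R(-k)=\overline{R(k)}$, and $R=\frac1{2ik}\int qe^{-2iky}dy+O(k^{-2})$ at infinity. Hence $R\in C_0\cap L^1\cap L^2$. There are finitely many eigenvalues $-\nu_j^2$, and
$$T(k)=\prod_j\frac{k+i\nu_j}{k-i\nu_j}\,\exp\Big(\frac1{2\pi i}\int\frac{\log(1-|R(p)|^2)}{p-k}dp\Big). \tag{18}$$
Also $f_+f_-'-f_+'f_-=-2ik/T$. At $k=i\nu_j$ we have $\|f_+\|_2\|f_-\|_2=|\operatorname{Res}_{i\nu_j}T|^{-1}$. The norming constants are $c_j=\|f_+(\cdot,i\nu_j)\|_2^{-2}$.

**(S2)** The data $(R,\nu_j,c_j)$ determine $q$. One has $e^{-iky}f_+=1+\int_0^\infty B_y(\xi)e^{ik\xi}d\xi$, where $B_y\in L^2(0,\infty)$ solves
$$B_y(\xi)+\int_0^\infty F(2y+\xi+\xi')B_y(\xi')\,d\xi'=-F(2y+\xi),\qquad F(\xi)=\frac1{2\pi}\int Re^{ik\xi}dk+\sum_jc_je^{-\nu_j\xi}.$$

**(S3)** Let $R\in C_c^\infty(\mathbb R\setminus\{0\})$ with $R(-k)=\overline{R(k)}$ and $|R|<1$. Take finitely many distinct $\nu_j>0$ and any $c_j>0$. These are the data of a real Schwartz potential.

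**(S4)** For Schwartz $q$, $\ \int q^2=\frac{16}3\sum_j\nu_j^3-\frac8\pi\int_0^\infty k^2\log(1-|R|^2)\,dk$.

To pass to $D$, write $\lambda^2=1+k^2$, so that $\lambda_j^2=1-\nu_j^2$. From now on we normalize $\Phi^\pm=(f_\pm,Af_\pm/\lambda)$. The first two relations in (17) also hold for $\Phi^\pm$. By (8), $\rho=|R|$ for $\lambda>1$, and (3) follows.

Solving $Af=0$ gives
$$e^yf_+(y,i)=\exp\int_y^\infty(r-1). \tag{19}$$
So the scattering data determine $r$.

Conversely, suppose that all $\nu_j<1$ in (S3). Then $\mu=e^yf_+(y,i)$ is positive and has positive limits at $\pm\infty$. Its derivative $\mu'=-\int_y^\infty e^{2(y-z)}q\mu\,dz$ is Schwartz. Hence $r=1-\mu'/\mu$ has the given data, and $r-1$ is Schwartz. The $N$-solitons are the case $R=0$.

We say that $\tilde r$ *differs from $r$ by the phase $\psi$* if the eigenvalues agree and
$$\tilde R=Re^{i\psi},\qquad \tilde c_j=c_je^{i\psi(i\nu_j)}.$$

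**Lemma 7.** *The following maps preserve $1+\mathcal H$ and act by the stated phases.*

1. *The translation $r\mapsto r(\cdot+y_0)$ acts by $2ky_0$.*
2. *The flow (6) over time $t$ acts by $-2kt/(1+k^2)$.*
3. *For $\kappa>0$, the Darboux maps $r\mapsto r\pm\theta_\pm'$, with $\theta_\pm$ as in (14), act by $\pm2\arctan(k/\omega)$. Here $\omega=\sqrt{1+\kappa^2}$.*

*Proof.* Part 1 is immediate, and the flow preserves $1+\mathcal H$ by Proposition 4.

For the Darboux maps, let $\kappa\sinh\theta_\infty=1$. The bounded function $\vartheta=\theta_\pm-\theta_\infty$ solves $\mp\vartheta'+p\vartheta=2(r-1)$ with a coefficient $p\ge2\kappa$. So $|\vartheta|\le2e^{-2\kappa|\cdot|}*|r-1|$. If $r-1\in H^{\ell,s}$, this bound and (14) give $\vartheta\in H^{\ell+1,s}$. Hence $1+\mathcal H$ is preserved.

To compute the phases, let $U_\infty$ be $U$ with $r=1$. Its eigenvalues are $\pm ik$. Suppose that, for $\lambda>0$, an invertible matrix $G(y,\lambda)$ maps solutions for $r$ to solutions for $\tilde r$. Suppose also that $G$ tends to an invertible matrix $g(U_\infty)$ as $y\to\pm\infty$.

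Then $G\Phi^\pm=g(\pm ik)\tilde\Phi^\pm$. So the eigenvalues and $T$ are unchanged, and $R$ is multiplied by $g(ik)/g(-ik)$. At $k=i\nu_j$, the constant $f_-/f_+$ is multiplied by the same factor, and $c_j=|f_-/f_+|\,|\operatorname{Res}_{i\nu_j}T|$.

For part 2, the matrix (9) tends to $\exp(-t\lambda^{-2}U_\infty)$. For part 3, take
$$G=\begin{pmatrix}\kappa e^{\mp\theta_\pm}&\pm\lambda\\ \mp\lambda&\kappa e^{\pm\theta_\pm}\end{pmatrix},\qquad \det G=\kappa^2+\lambda^2.$$
The identity $G_y=\tilde UG-GU$ amounts to $\tilde r-r=\pm\theta_\pm'$ and $\tilde r+r=2\kappa\sinh\theta_\pm$. These hold by (14). Finally, $G\to\omega\mathbf 1\pm U_\infty$ at both ends. ∎

Fix $r_0\in1+\mathcal H$ with reflection coefficient $R_0$. Let $\mathcal O$ be the set of potentials obtained from $r_0$ by finitely many Darboux maps. They are isospectral to $r_0$, but they need not be positive.

**Lemma 8.** *Let $\psi:\mathbb R\to\mathbb R$ be continuous and odd, and let $d_j>0$ and $\varepsilon>0$. Some $r\in\mathcal O$ satisfies $\|R-R_0e^{i\psi}\|_{L^2\cap L^\infty}<\varepsilon$ and $|c_j-d_j|<\varepsilon$ for all $j$.*

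*Proof.* Let $K=[-M,M]\cup\{i\nu_j\}_j$. Let $\mathcal G$ be the closed additive subgroup of $C(K)$ generated by the functions $2\arctan(k/\omega)$, $\omega>1$. We show by induction that $\mathcal G$ contains all real odd polynomials.

Suppose it contains those of degree less than $2p+1$. Subtracting a Taylor polynomial from $2\arctan(k/\omega)$ gives an element of $\mathcal G$ of the form
$$\tfrac{2(-1)^p}{2p+1}(k/\omega)^{2p+1}+O(\omega^{-2p-3}).$$
Multiply it by $\lfloor\alpha\omega^{2p+1}\rfloor$, with $\alpha\in\mathbb R$, and let $\omega\to\infty$. This gives all real multiples of $k^{2p+1}$.

Odd polynomials have the form $kQ(k^2)$. Apply Weierstrass' theorem on $[0,M^2]\cup\{-\nu_j^2\}_j$. It shows that we can approximate $\psi$ on $[-M,M]$ and, at the same time, arbitrary real values of $Q(-\nu_j^2)$. The norming constants are multiplied by $e^{-\nu_jQ(-\nu_j^2)}$. Since $R_0\in C_0\cap L^2$, the region $|k|>M$ contributes less than $\varepsilon/2$ for large $M$. ∎

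We also need an oscillatory estimate. Let $g\in C_c^\infty$. Let smooth real functions $\varphi_n$ converge in $C^3_{\rm loc}$ to $\varphi$, with $\varphi'>0$ on $\operatorname{supp}g$, and let $\tau_n\to+\infty$. For any $\xi_0$ and all large $n$, two integrations by parts give
$$\Big|\int g(k)e^{i\tau_n\varphi_n(k)+ik\xi}dk\Big|\le C(\tau_n+|\xi|)^{-2}\qquad(\xi\ge\xi_0). \tag{20}$$

For $S\in L^2\cap L^\infty$, put $F_S(\xi)=\frac1{2\pi}\int Se^{ik\xi}dk$. Let $[S]_y$ be the $L^2(0,\infty)$ norm of $F_S(2y+\cdot)$ plus the norm of the operator on $L^2(0,\infty)$ with kernel $F_S(2y+\xi+\xi')$. Plancherel's theorem gives $[S]_y\le\|S\|_2+\|S\|_\infty$. By (20), the Hilbert–Schmidt bound and density,
$$[ge^{i\tau\varphi}]_y\to0\quad\text{as }\tau\to+\infty,\qquad\text{if }g\in C_0\cap L^2\text{ and }\varphi'>0\text{ on }\mathbb R. \tag{21}$$

Now let $r_n,r_*\in\mathcal Y$ have data $(R_n,\nu_j,c_{j,n})$ and $(R_*,\nu_j,c_{j,*})$, with $\sup|R_*|<1$. We allow $c_{j,*}=0$, meaning that this eigenvalue is absent. Suppose that $c_{j,n}\to c_{j,*}$ and that $[R_n-R_*]_y\to0$ for every $y$. Then
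$$\limsup_n\,(\inf r_n)\le\inf r_*,\qquad \liminf_n\,(\sup r_n)\ge\sup r_*. \tag{22}$$
Indeed, the operator on the left side of the equation in (S2) converges in norm. Its limit is self-adjoint and bounded below by $1-\sup|R_*|>0$. So $B_y$ converges in $L^2$. By (19), $\int_y^zr_n\to\int_y^zr_*$ for all $y<z$, which gives (22).

## 5. Optimality of the bounds

**Lemma 9.** *Let $\Lambda\in(0,1]$, and let $\gamma\in C_c^\infty((1,\infty))$ be real with $|\gamma|<\pi/2$. There is an even $r_*$, with $r_*-1$ Schwartz, such that $|R_*|=|\sin\gamma(\lambda)|$ and*
$$r_*(0)=2\Lambda-1+\frac2\pi\int_1^\infty\gamma\,d\lambda.$$
*Its only eigenvalue in $(0,1)$ is $\Lambda$ if $\Lambda<1$, and it has none if $\Lambda=1$.*

*Proof.* Define $T_*$ by (18), with $|R|=|\sin\gamma|$ and, if $\Lambda<1$, the single parameter $\nu=\sqrt{1-\Lambda^2}$. Put
$$R_*(k)=-\frac{i\lambda\tan\gamma(\lambda)}{1+ik}T_*(k)\quad(k>0),\qquad R_*(-k)=\overline{R_*(k)},\qquad c_*=\frac{1+\nu}\Lambda|\operatorname{Res}_{i\nu}T_*|.$$
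Let $r_*$ be the potential with these data, given by (S3).

Let $\check r(y)=r_*(-y)$, and let $\sigma$ exchange the two components of a vector. Since $\sigma U\sigma=-U$, comparing asymptotics gives
$$\check\Phi^\pm(y)=\frac\lambda{1\mp ik}\,\sigma\Phi^\mp(-y).$$
By (17), $\check T=T_*$ and $\check R=\frac{1-ik}{1+ik}L_*=R_*$. At the eigenvalue, $\|Af_-\|_2=\Lambda\|f_-\|_2$. Hence
$$c_*\check c=(1+\nu)^2\Lambda^{-2}|\operatorname{Res}_{i\nu}T_*|^2=c_*^2.$$
So $\check r$ and $r_*$ have the same data, and $r_*$ is even.

At $y=0$ we now have $\Phi^-=\frac\lambda{1+ik}\sigma\Phi^+$. Thus $w_+=w_-=:w$ and $h=P(w)$. For $\lambda>1$, apply $\det(\overline{\Phi^+},\cdot)$ to $T_*\Phi^-=\overline{\Phi^+}+R_*\Phi^+$. This gives
$$\frac{1-|w|^2}{2\operatorname{Im}w}=\frac{i(1+ik)R_*}{\lambda T_*}=\tan\gamma,$$
so $h=\gamma$ on $(1,\infty)$.

On $(0,1)$, we have $w^2=1$ exactly at an eigenvalue. If $\Lambda<1$, then $w$ increases through $1$ at $\Lambda$, so $|w|>1$ on $(\Lambda,1)$. Hence $h=\pi/2$ on $(0,\Lambda)$ and $h=-\pi/2$ on $(\Lambda,1)$. Formula (16) gives the value of $r_*(0)$. ∎

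**Proposition 10.** *We have*
$$\inf_{r\in\mathcal O}\inf_y r=2\Lambda-1-J,\qquad \sup_{r\in\mathcal O}\sup_y r=1+J.$$

*Proof.* By Proposition 6 and (3), it suffices to approach the two values. Let $\varepsilon>0$. Since $R_0$ is continuous, there is $\gamma\le0$ in $C_c^\infty((1,\infty))$ with $|\sin\gamma|<|R_0|$ on its support and $\frac2\pi\int|\gamma|>J-\varepsilon$. Lemma 9 gives $r_*$ with $r_*(0)<2\Lambda-1-J+\varepsilon$.

Let $\beta=R_*/R_0$ on $\operatorname{supp}R_*$, and $\beta=0$ elsewhere. This function is continuous, $\sup|\beta|<1$, and $\beta(-k)=\overline{\beta(k)}$. So the phase $\psi_n=nk-2\arg(1+\bar\beta e^{ink})$ is continuous and odd. It satisfies
$$R_0e^{i\psi_n}=R_0\frac{\beta+e^{ink}}{1+\bar\beta e^{ink}}=R_*+\sum_{j\ge1}R_0(1-|\beta|^2)(-\bar\beta)^{j-1}e^{ijnk}.$$
The series converges in $L^2\cap L^\infty$, uniformly in $n$. By (21), $[R_0e^{i\psi_n}-R_*]_y\to0$ for every $y$.

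By Lemma 8, choose $r_n\in\mathcal O$ with $\|R_n-R_0e^{i\psi_n}\|_{L^2\cap L^\infty}\to0$. If there are eigenvalues, also require $c_{1,n}\to c_*$ and $c_{j,n}\to0$ for $j\ge2$. Then (22) gives $\inf r_n<2\Lambda-1-J+\varepsilon$ for large $n$.

For the supremum, apply Lemma 9 with $-\gamma$ and no eigenvalue, and let all $c_{j,n}\to0$. ∎

## 6. Dispersion

Let $\mathcal P$ be the real span of $k$, $k^3$ and $k/(1+k^2)$, with any norm.

**Lemma 11.** *Let $r_n\in\mathcal Y$ be isospectral to $r_0$. Suppose that $\|R_n-R_0e^{i\psi_n}\|_\infty\to0$, where $\psi_n\in\mathcal P$ and $\|\psi_n\|\to\infty$. Then every limit point of $r_n(0)$ lies in $[2\Lambda-1,1]$.*

*Proof.* We pass to subsequences freely and evaluate all functions at $y=0$. We may assume $\psi_n/\|\psi_n\|\to\varphi\ne0$. The rational function $\varphi'$ has finitely many zeros.

By Proposition 6, $\|r_n\|_\infty\le1+J$. By (15), the values $w_{\pm,n}(i)$ stay in a compact subset of $\mathbb C^+$. So we may assume that $w_{\pm,n}$ converge locally uniformly to Herglotz functions $w_\pm$. Steps 1 and 2 show that $w_+\overline{w_-}=1$ almost everywhere on $(1,\infty)$.

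*Step 1: a Hardy space bound.* For $j=1,2$ let
$$g_{j,n}=\frac{\Phi_{j,n}^+\Phi_{j,n}^-}{\det(\Phi_n^+,\Phi_n^-)}=\frac{i\lambda}{2k}T\Phi_{j,n}^+\Phi_{j,n}^-.$$
These are the Herglotz functions $-1/(w_{\pm,n}-1/w_{\mp,n})$. They are bounded at $\lambda=i$, uniformly in $n$. For $k>0$, (17) gives
$$\operatorname{Im}g_{j,n}\ge\frac\lambda{2k}(1-|R_0|)|\Phi_{j,n}^\pm|^2\ge\frac\lambda{4k}|T\Phi_{j,n}^\pm|^2.$$
Every Herglotz function $g$ satisfies $\int\operatorname{Im}g\,\frac{d\lambda}{1+\lambda^2}\le\pi\operatorname{Im}g(i)$. Since $\lambda\,d\lambda=k\,dk$, we obtain
$$\int_0^\infty\frac{|T\Phi_n^\pm|^2}{2+k^2}\,dk\le C.$$
Set
$$\Theta(k)=\frac{T(k)}{(k+i)^2}\prod_j\frac{k-i\nu_j}{k+i\nu_j},\qquad Z_n^\pm=\Theta\cdot(f_{\pm,n},A_nf_{\pm,n}).$$
By (S1), $Z_n^\pm$ lies in the Hardy space $H^2(\mathbb C^+)$ of the variable $k$. Its modulus is even on $\mathbb R$, so the last estimate bounds its norm uniformly in $n$.

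We may therefore assume that $Z_n^\pm\to Z^\pm$ weakly, hence pointwise in $\mathbb C^+$. The determinant $\det(Z_n^+,Z_n^-)=-2ik\Theta^2/T$ does not depend on $n$, so $Z^\pm\not\equiv0$. In the limit,
$$Z_2^+=\lambda w_+Z_1^+,\qquad \lambda Z_1^-=w_-Z_2^-. \tag{23}$$
Hence all four components have nonzero boundary values almost everywhere.

*Step 2: the limit is reflectionless.* By (17),
$$TZ_n^-=(\Theta/\bar\Theta)\overline{Z_n^+}+R_nZ_n^+.$$
Write $Z_n^+=\int_0^\infty z_n(\xi)e^{ik\xi}d\xi$, with $z_n$ bounded in $L^2$. Consider an open interval on which $\varphi'>0$. By (20), $e^{i\psi_n}Z_n^+\to0$ weakly in $L^2$ of this interval. So $R_nZ_n^+\to0$ weakly there, and $TZ^-=(\Theta/\bar\Theta)\overline{Z^+}$.

Where $\varphi'<0$, use the second relation in (17), with $L_n=-\bar R_0e^{-i\psi_n}T/\bar T+o(1)$. The same argument gives $TZ^+=(\Theta/\bar\Theta)\overline{Z^-}$.

In both cases $\det(Z^+,\overline{Z^-})=0$. By (23), $w_+\overline{w_-}=1$ almost everywhere on $(1,\infty)$.

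*Step 3: conclusion.* Form $h$ and $h^\sharp$ from the limits $w_\pm$. By (12), $h\ge0\ge h^\sharp$ almost everywhere on $(1,\infty)$. The harmonic functions $h_n$ are uniformly bounded and converge pointwise to $h$. So their boundary values converge weak-\* in $L^\infty$. By (12) and (13), for every $M>1$,
$$\liminf_n r_n(0)-(\Lambda-I)\ge\frac2\pi\int_1^M(h+\arcsin\rho)\,d\lambda\ge\frac2\pi\int_1^M\arcsin\rho\,d\lambda,$$
where $\rho=|R_0|$. Letting $M\to\infty$ gives $\liminf r_n(0)\ge\Lambda-I+J=2\Lambda-1$. In the same way, the second identity in (13) gives $\limsup r_n(0)\le\Lambda+I-J=1$. ∎

**Proposition 12.** *For every $r_0\in\mathcal Y$, the solution of (6) satisfies*
$$\inf r(t)\to2\Lambda-1,\qquad \sup r(t)\to1\qquad(t\to\pm\infty).$$

*Proof.* The function $r(-t,-y)$ also solves (6) and has the same $\Lambda$. So it suffices to consider $t\to+\infty$.

Take $t_n\to\infty$ and arbitrary $y_n$. By Lemma 7, Lemma 11 applies to $r(t_n,\cdot+y_n)$. Hence $\liminf(\inf r(t))\ge2\Lambda-1$ and $\limsup(\sup r(t))\le1$. Since $r(t,y)\to1$ as $|y|\to\infty$, it remains to bound $\inf r(t)$ from above when $\Lambda<1$.

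The potential $r(t,\cdot+t/\Lambda^2)$ differs from $r_0$ by the phase $t\varphi$, where
$$\varphi(k)=2k\Big(\frac1{\Lambda^2}-\frac1{1+k^2}\Big),\qquad \varphi'\ge2(\Lambda^{-2}-1)>0.$$
Its norming constants are $c_je^{-2t\nu_j(\Lambda^{-2}-\lambda_j^{-2})}$. The first is constant and the others tend to $0$.

By (21), we may apply (22) with limiting data $(0,\nu_1,c_1)$. These data belong to a translate of the potential of Lemma 9 with $\gamma=0$, which takes the value $2\Lambda-1$. Hence $\limsup(\inf r(t))\le2\Lambda-1$. ∎

## 7. Proofs of Theorem 2 and Corollary 3

By Proposition 5, the elements of $\operatorname{Iso}(m_0)$ correspond to the positive $r\in1+\mathcal H$ that are isospectral to $r_0$.

**Proof of Theorem 2.**

(i) The bounds follow from Theorem 1 and (3). By Proposition 6, all elements of $\mathcal O$ are positive. So Proposition 10 shows that the constants are optimal.

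(iii) and (iv) follow from Propositions 5 and 12.

(ii) By Proposition 10, some $\tilde r\in\mathcal O$ has $\inf\tilde r<0$. Evolve it by (6). By Proposition 12, $\inf\tilde r(-t_0)>0$ for large $t_0$. Thus $\tilde r(-t_0)$ defines a datum in $\operatorname{Iso}(m_0)$ that blows up before time $t_0$.

For the global solution, use Lemma 8 to choose $r_n\in\mathcal O$ with $\|R_n-R_0e^{ink^3}\|_\infty\le1/n$. Evolve each $r_n$ by (6). For arbitrary $t_n$ and $y_n$, Lemma 11 applies to $r_n(t_n,\cdot+y_n)$ with
$$\psi_n=nk^3+2y_nk-\frac{2t_nk}{1+k^2}.$$
Hence $\liminf_n\inf_{t,y}r_n(t,y)\ge2\Lambda-1>0$. For large $n$, the corresponding solution is global and bounded.

It remains to show that there is no common bound when $J\ge2\Lambda-1$. If $\Lambda\le\frac12$, this follows from (iii) and (iv). If $\Lambda>\frac12$, Proposition 10 gives, for each $\varepsilon>0$, some $\tilde r\in\mathcal O$ with $\inf\tilde r<\varepsilon$. Flowing backwards as in (ii), we get a datum in $\operatorname{Iso}(m_0)$ whose solution blows up or exceeds $1/\varepsilon$. ∎

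**Proof of Corollary 3.**

(a) Since $ab=(u^2-u_x^2)\circ X$, inequality (7) gives $\Lambda<\frac12$. Theorem 2(iii) applies.

For the second claim, use Lemma 9 with $\Lambda=1$ and $\frac2\pi\int\gamma<-1$, so that $r_*(0)<0$. By Propositions 4 and 12, its backward evolution stays a Schwartz perturbation of $1$ and tends to $1$ uniformly. Take the state at a large negative time as the datum.

(b) The integral in $\delta$ equals $\int(r_0'^2+(r_0^2-1)^2)\,dy=\int q^2\,dy$. Suppose first that $r_0-1\in C_c^\infty$, and put $\alpha=\arcsin|R_0|$. Since $-\log\cos^2\alpha\ge\alpha^2$, (S4) gives $\delta\ge\frac8\pi\int_0^\infty k^2\alpha^2dk\ge0$. By the Cauchy–Schwarz inequality,
$$J=\frac2\pi\int_0^\infty\frac{k\alpha}{\sqrt{1+k^2}}\,dk\le\frac2\pi\sqrt{\frac{\pi\delta}8}\sqrt{\frac\pi2}=\frac{\sqrt\delta}2.$$
Thus $r(t,y)\ge2\Lambda-1-\frac12\sqrt\delta$ for all $t$ and $y$.

In general, approximate $r_0-1$ in $H^1$ by functions in $C_c^\infty$. The difference of the Dirac operators tends to $0$ in norm. So $\Lambda$ converges, and each chosen eigenvalue is a limit of eigenvalues. The flow (6) is continuous in $L^\infty$, so the lower bound passes to the limit.

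The map $m_0\mapsto r_0$ is continuous from positive data in $1+H^1$ to $L^\infty$. Hence the condition is open in $H^1$. For an $N$-soliton, $\delta=0$ by (S4).

(c) Here $J=0$, so $2\lambda_1-1\le r\le1$. By Proposition 12, $\inf r(t)\to2\lambda_1-1$. It therefore suffices to show that $r>2\lambda_1-1$ everywhere when $N\ge2$.

Suppose that equality holds at some point. By (13), $h=-\arcsin\rho$ almost everywhere on $(\lambda_1,\infty)$. On $(1,\infty)$ we have $\operatorname{Im}w_\pm>0$, so the equality case of (11) gives $w_+=w_-$ there. Hence $w_+=w_-=:w$ identically.

Then $P(w)=h=-\pi/2$ almost everywhere on $(\lambda_1,1)$, so $|w|\ge1$ on that interval. But $w(\lambda_2)=\pm1$, and $w$ is strictly increasing near $\lambda_2$. So $|w|<1$ on one side of $\lambda_2$, a contradiction.

(d) The potential $r_0$ is periodic. Inside a spectral band, $\Phi^\pm$ are complex conjugate Floquet solutions up to constant factors, so $\rho=0$ by (8). In the gaps $\rho=1$. Thus $I$ is the total length of the gaps in $(\Lambda,\infty)$, and Theorem 1 applies. ∎

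## References

[BKS] A. Boutet de Monvel, I. Karpenko, D. Shepelsky, *A Riemann–Hilbert approach to the modified Camassa–Holm equation with nonzero boundary conditions*, arXiv:1911.07263.

[CG] S. Clark, F. Gesztesy, *Weyl–Titchmarsh M-function asymptotics, local uniqueness results, trace formulas, and Borg-type theorems for Dirac operators*, Trans. Amer. Math. Soc. 354 (2002), 3475–3534.

[DLL1] X. Deng, S. Lafortune, Z. Liu, *Orbital stability of smooth solitary waves for the modified Camassa–Holm equation*, arXiv:2412.19342.

[DLL2] X. Deng, S. Lafortune, Z. Liu, *Stability of 2-soliton solutions for the modified Camassa–Holm equation with cubic nonlinearity*, arXiv:2506.07791.

[DT] P. Deift, E. Trubowitz, *Inverse scattering on the line*, Comm. Pure Appl. Math. 32 (1979), 121–251.

[GL] Y. Gao, J.-G. Liu, *The modified Camassa–Holm equation in Lagrangian coordinates*, arXiv:1705.06562.

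[GLOQ] G. Gui, Y. Liu, P. J. Olver, C. Qu, *Wave-breaking and peakons for a modified Camassa–Holm equation*, Comm. Math. Phys. 319 (2013), 731–759.

[GS] F. Gesztesy, B. Simon, *The xi function*, Acta Math. 176 (1996), 49–71.

[IL] R. Ivanov, T. Lyons, *Dark solitons of the Qiao's hierarchy*, J. Math. Phys. 53 (2012), 123701.

[Kl] M. Klaus, *Low-energy behaviour of the scattering matrix for the Schrödinger equation on the line*, Inverse Problems 4 (1988), 505–512.

[Ko] S. Kotani, *On limit set of KdV flow: an extension of Remling theorem*, arXiv:1304.6785.

[LTT] Z. Lu, F. Tang, S.-F. Tian, *Stability of N-soliton solutions for the modified Camassa–Holm equation*, arXiv:2606.01618.

[Mar] V. A. Marchenko, *Sturm–Liouville Operators and Applications*, revised edition, AMS Chelsea, 2011.

[Mat] Y. Matsuno, *Bäcklund transformation and smooth multisoliton solutions for a modified Camassa–Holm equation with cubic nonlinearity*, arXiv:1302.0107.

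[R1] C. Remling, *The absolutely continuous spectrum of Jacobi matrices*, Ann. of Math. 174 (2011), 125–171.

[R2] C. Remling, *Generalized reflection coefficients*, arXiv:1406.1481.

[R3] C. Remling, *Reflectionless Dirac operators and matrix valued Krein functions*, arXiv:2412.01599.

[RZ] C. Remling, J. Zeng, *Reflectionless Dirac operators and canonical systems*, arXiv:2410.20218.

[W] J. Weidmann, *Spectral Theory of Ordinary Differential Operators*, Lecture Notes in Math. 1258, Springer, 1987.

[YFL] Y. Yang, E. Fan, Y. Liu, *Existence of global solutions for the modified Camassa–Holm equation with a nonzero background*, arXiv:2207.12711.

[ZF] V. E. Zakharov, L. D. Faddeev, *Korteweg–de Vries equation: a completely integrable Hamiltonian system*, Funct. Anal. Appl. 5 (1971), 280–287.
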